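\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\hP{\widehat{P}}
\def\hG{\widehat{\Gamma}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\title{Unsupervised estimation of context tree models\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unlabelled texts, each produced by one of $K$ unknown context tree sources. We prove that, for every fixed $K$, their law can be estimated in total variation in polynomial time. No separation, mixing, positivity or rank condition is assumed, and neither the trees nor their depths are known. The result remains true if the source changes inside a text, as long as the hidden switching graph is acyclic. For texts of length $n$ over an alphabet $A$, with $t$ contexts in all, accuracy $\varepsilon$ is reached with $(nt|A|)^{O(K)}\varepsilon^{-4}$ texts. Among statistical query algorithms, acyclicity is necessary and the exponent must be linear in $K$. The proof rests on an inequality that bounds a signed combination of $K$ Markov laws by its marginals on $2K-1$ times. We deduce a procedure that separates the sources and classifies the texts.

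{\bf Key words:} context tree models, hidden Markov models, mixtures of Markov chains, polynomial-time estimation, unsupervised classification.
\end{abstract}

\section{Introduction}

A context tree source draws each letter from a distribution selected by a suffix of the past, called the context, whose length may vary. These models come from data compression \cite{ris} and are now standard in statistics \cite{bw}. One reason is that they can be fitted quickly. A recursion on the tree maximizes the penalized likelihood \cite{wst}, and the resulting estimator is consistent \cite{ct,gar}.

Galves, Garivier and Gassiat \cite{ggg} extended both facts to two sources with common contexts, in order to compare two dialects of Portuguese. Their method must be told which source produced which text. A comment left in the source file of their preprint asks what can be done without this information, that is, when the data come from a mixture. The log-likelihood then no longer splits over the contexts, and the recursion is lost.

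To our knowledge, no polynomial-time estimator is known for a general mixture of even two Markov chains. A single context tree source was treated in \cite{rst}. For mixtures of product distributions on $\{0,1\}^n$, the running time was polynomial for two components in \cite{fm}, then $(n/\varepsilon)^{O(K^3)}$ in \cite{fos} and $(n/\varepsilon)^{O(K^2)}$ in \cite{cm}. For components with memory, the available guarantees require rank conditions \cite{gkv}, separation \cite{gmrs}, or separation together with mixing \cite{ktt,ljpy}. A mixture is also a hidden Markov model, but the algorithms for these models need well-conditioned matrices \cite{mr,hkz}, or the right to draw continuations of a chosen prefix \cite{mkkz,lm}. Some restriction is needed there, since hidden Markov models can encode noisy parities \cite{kea,mr}.

In this paper we show that mixtures need none of these conditions. For each fixed $K$, every mixture of $K$ context tree sources can be estimated in polynomial time from independent texts (Theorem~\ref{th:main}). The estimator only has to know an upper bound on $K$. It also handles a hidden regime that changes during the text but never returns to a value it has left, which includes left-to-right hidden Markov models. For statistical query algorithms this is the exact boundary: one cycle in the switching graph makes the problem exponentially hard (Proposition~\ref{prop:lower}). Even for product distributions, the bound $n^{O(K)}\varepsilon^{-4}$ improves on the running times above, although our estimator, unlike those, is not itself a mixture.

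The proof has two parts. The first is a linear inequality between the norm of a signed combination of Markov laws and its low-order marginals (Theorem~\ref{th:marg}). Eliminating one component at a time is an idea used for product distributions by Chen and Moitra \cite{cm}. Here the elimination is performed by the backward kernel of the component.

The second part turns these marginals into an estimator. We use the moment matrices of spectral methods \cite{hkz}, in kernel form as in \cite{song}. Their singular values may be arbitrarily small, so we do not invert them one position at a time. We solve one least squares problem for all positions together. A related device, a linear program over all positions, appears in \cite{gls} in a model with queries. Well-conditioned bases play the same role for us as barycentric spanners in \cite{lm}.

Section~\ref{sec:not} describes the models. Section~\ref{sec:est} states the inequality, defines the estimator and bounds its risk. Section~\ref{sec:algo} gives the algorithm and the lower bounds. Section~\ref{sec:class} deals with classification and says what remains open. The inequality is proved in Appendix~\ref{app:tech} and the risk bound in Appendix~\ref{app:main}.

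\section{Notation}\label{sec:not}

Let $A$ be a finite alphabet with $|A|\ge2$, and let $n\ge 2$. We write $z_{i:j}$ for the word $z_i\cdots z_j$, $|z|$ for the length of $z$, and $\epsilon$ for the empty word. A \emph{factor} of a word is a block of consecutive letters in it. A \emph{complete tree} is a finite set $\tau$ of words, the \emph{contexts}, such that every semi-infinite past has exactly one suffix in $\tau$. For a word $z$, let $c(z)$ be its suffix in $\tau$ if there is one. Otherwise $z$ is a proper suffix of a context, and we set $c(z)=z$.

Let $G$ be a directed graph without loops on $\{1,\dots,K\}$. A law $P$ on $A^n$ belongs to $\M(\tau,G)$ if it is the law of a text $Z_{1:n}$ generated together with hidden \emph{regimes} $H_0,\dots,H_n$ as follows. The law of $H_0$ is arbitrary, and
\begin{equation}\label{eq:model}
\Pr\left(Z_i=a,\,H_i=l\mid Z_{1:i-1},H_{0:i-1}\right)=\theta_i\big(a,l\mid c(Z_{1:i-1}),H_{i-1}\big),
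\end{equation}
where $\theta_i(a,l\mid\cdot,k)=0$ unless $l=k$ or $(k,l)$ is an edge of $G$. The kernels $\theta_i$ are otherwise arbitrary and may depend on $i$. If $G$ is acyclic, we number the regimes so that all edges go upwards.

When $G$ has no edges, $P$ is a \emph{mixture} of $K$ sources. Sources with different trees $\tau_1,\dots,\tau_K$ and any pattern of shared contexts are covered by taking for $\tau$ the common refinement, which has at most $\sum_k|\tau_k|$ contexts. Texts that switch at most $j$ times among $K$ sources correspond to an acyclic graph with $K(j+1)$ vertices.

Let $\U$ consist of $\epsilon$, the letters, and all factors of contexts. Put $D=|\U|$ and $t=|\tau|$. The contexts have fewer than $2t$ distinct suffixes, each of length less than $t$, so that
\[
1+|A|\le D\le 2t^2+|A|.
\]
Let $s(z)$ be the longest suffix of $z$ in $\U$. Since $\U$ is closed under taking factors, $s(za)=s(s(z)a)$ for every letter $a$. Moreover $c(z)=c(s(z))$. The proofs use only that $\U$ contains the letters, is closed under taking factors, and that \eqref{eq:model} depends on the past text through $s(Z_{1:i-1})$.

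We write $P(x)$ for the probability that the text begins with $x$. For a signed measure $\nu$ on a finite product space, $\|\nu\|_1$ is the sum of the absolute values of its masses, and $\nu_T$ is its marginal on the coordinates in $T$. The total variation distance is $d(P,Q)=\frac12\|P-Q\|_1$. Euclidean and operator norms are denoted by $\|\cdot\|_2$. The data are $N$ independent texts $Z^1,\dots,Z^N$ with law $P$. The regimes are not observed.

\section{The estimator}\label{sec:est}

\subsection{Low-order marginals control the law}

Let $S$ be a finite set and $x_0\in S$. A signed measure $\nu$ on $S^m$ is \emph{triangular of order $K$} if
\begin{equation}\label{eq:tri}
\nu(x_{1:m})=\alpha\,B_1(x_0,x_1)\cdots B_m(x_{m-1},x_m)\,\beta(x_m),
\end{equation}
where $\alpha$ is a row vector, the $\beta(x)$ are column vectors, and the $B_i(x,x')$ are real $K\times K$ upper triangular matrices with nonnegative diagonal entries. Diagonal matrices give all signed combinations of $K$ Markov laws, homogeneous or not.

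\begin{theo}\label{th:marg}
If $m\ge1$ and $\nu$ is triangular of order $K$ on $S^m$, then
\[
\|\nu\|_1\le(2m)^{K-1}\max_{|T|\le 2K-1}\|\nu_T\|_1 .
\]
\end{theo}

The constant depends neither on $S$ nor on the transition probabilities. In particular, the distance between two mixtures of $K$ Markov chains is at most $(2m)^{2K-1}$ times the largest distance between their marginals on $4K-1$ times.

One cannot replace $2K-1$ by $2K-3$. Let $P_\vartheta$ be the law of $K-1$ independent pairs of fair bits, with correlation $\vartheta$ inside each pair. The measure $\sum_{k=0}^{K-1}(-1)^k\binom{K-1}{k}P_{k/K}$ is nonzero. Its marginals on $2K-3$ times vanish, because those of $P_\vartheta$ have degree at most $K-2$ in $\vartheta$.

\subsection{Definition of the estimator}

Put $r=2K+1$ and $M=n^{2r}$. A \emph{pattern} for words of length $m\le n$ is a list of $r$ intervals of $\{1,\dots,m\}$, possibly empty or overlapping, with prescribed letters on each of them. Let $\varphi(y)$ be the vector, indexed by patterns, of the indicators that $y$ matches the pattern. There are at most $n^2$ intervals, so $\|\varphi(y)\|_2^2\le M$. The pattern whose intervals are all empty is denoted by $\emptyset$, and every word matches it. For $1\le u\le n$ and $a\in A$, set
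\[
\Gamma_u=\E\big[\varphi(Z_{u+1:n})\varphi(Z_{1:u})^\top\big],\qquad
\Gamma_{u,a}=\E\big[\1_{Z_u=a}\,\varphi(Z_{u+1:n})\varphi(Z_{1:u-1})^\top\big].
\]
Let $\hG_u$ and $\hG_{u,a}$ be the corresponding sample averages. Let $\delta$ be the smallest number of the form $2^j$, $j\in\mathbb Z$, that is at least $\min\{1,M\sqrt{2n/N}\}$.

The estimator $\hP$ is defined letter by letter, from $\hP(\epsilon)=1$. Let $x=x_{1:i}$ with $0\le i<n$, and suppose that $\hP(x_{1:u})>0$ is known for $u\le i$. Let $\omega_u$ be the power of two in $[\hP(x_{1:u}),2\hP(x_{1:u}))$. Put $b_0=1$, and let $(b_1,\dots,b_i)$ minimize the strictly convex function
\begin{equation}\label{eq:J}
J(b_1,\dots,b_i)=\sum_{u=1}^i\left(\frac{\|b_u\|_2^2}{\omega_u^2}+\frac{\|\hG_ub_u-\hG_{u,x_u}b_{u-1}\|_2^2}{\delta^2\,\omega_{u-1}^2}\right).
\end{equation}
Let $q(a)$ be the coordinate $\emptyset$ of $\hG_{i+1,a}b_i$, and $q_+(a)$ its positive part. Define
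\begin{equation}\label{eq:next}
\hP(a\mid x)=(1-\delta)\frac{q_+(a)}{\sum_{a'}q_+(a')}+\frac{\delta}{|A|},\qquad \hP(xa)=\hP(x)\hP(a\mid x),
\end{equation}
where the first fraction is read as $1/|A|$ if its denominator vanishes.

The function $\langle b_u,\varphi(\cdot)\rangle$ stands in for the indicator of the prefix $x_{1:u}$. That prefix may be far too rare to occur in the sample, while its stand-in can be averaged over all texts.

\subsection{Risk of the estimator}

\begin{theo}\label{th:main}
Let $G$ be an acyclic graph on $K$ vertices, and let $\tau$ be any complete tree. For every $P\in\M(\tau,G)$ and every $N\ge1$,
\[
\E\,d(\hP,P)\le\frac{(2nD)^{3K+4}}{N^{1/4}} .
\]
\end{theo}

The estimator depends on neither $\tau$ nor $G$. The bound concerns the law of the whole text, and it is uniform over the model: mixture weights and transition probabilities may be arbitrarily small, sources arbitrarily close, and mixing arbitrarily slow. The proof is given in Appendix~\ref{app:main}.

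\section{An efficient algorithm for the estimator}\label{sec:algo}

There are exponentially many patterns, but they need not be listed.

\subsubsection*{Step 1: the Gram matrices}
For two words of equal length, let $\chi(y,y')$ be the number of intervals, the empty one included, on which they agree. Then $\langle\varphi(y),\varphi(y')\rangle=\chi(y,y')^r$. For each $u$, compute the $N\times N$ matrices
\[
C_u^-(j,j')=\chi(Z^j_{1:u},Z^{j'}_{1:u})^r,\qquad C_u^+(j,j')=\chi(Z^j_{u+1:n},Z^{j'}_{u+1:n})^r .
\]

\subsubsection*{Step 2: the next letter}
Given $x_{1:i}$, introduce unknowns $\gamma_1,\dots,\gamma_i\in\R^N$. Put $f_0(j)=1$, and for $u\ge1$ put
\[
f_u=C_u^-\gamma_u,\qquad y_u(j)=f_u(j)-\1_{Z^j_u=x_u}f_{u-1}(j).
\]
Minimize
\begin{equation}\label{eq:Jker}
\sum_{u=1}^i\left(\frac{\gamma_u^\top C_u^-\gamma_u}{\omega_u^2}+\frac{y_u^\top C_u^+y_u}{N^2\delta^2\omega_{u-1}^2}\right),
\end{equation}
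and insert $q(a)=N^{-1}\sum_j\1_{Z^j_{i+1}=a}f_i(j)$ in \eqref{eq:next}.

\subsubsection*{Validity of the algorithm}
\begin{prop}\label{prop:algo}
The two steps compute $\hP(\cdot\mid x)$. Evaluating $\hP$, and simulating from it given any prefix, take a time bounded by a fixed polynomial in $N$, $n$, $K$ and $|A|$.
\end{prop}
{\bf Proof:} The vectors $\hG_ub_u$ and $\hG_{u+1,a}b_u$ depend on $b_u$ only through the numbers $\langle b_u,\varphi(Z^j_{1:u})\rangle$. The minimizer of \eqref{eq:J} therefore has the form $b_u=\sum_j\gamma_u(j)\varphi(Z^j_{1:u})$. These numbers are then the $f_u(j)$, and \eqref{eq:J} becomes \eqref{eq:Jker}. Minimizing it amounts to solving a linear system with at most $nN$ unknowns. The Gram matrices have integer entries at most $M$. The numbers $\delta$ and $\omega_u$ are powers of two, with $\delta\ge N^{-1/2}$ and $\omega_u\ge(\delta/|A|)^n$. All coefficients thus have polynomial bit length, and one system is solved per letter. \hfill$\square$

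\subsubsection*{Optimality}
A \emph{statistical query algorithm} with tolerance $\xi$ accesses $P$ only by asking for expectations of functions with values in $[-1,1]$. Each answer is correct to within $\xi$.

When $\tau=\{\epsilon\}$, our method can be run in this way. Intervals of length at most one then suffice in Lemma~\ref{lem:pat} below, so the moment matrices have $(n|A|)^{O(K)}$ entries. By \eqref{eq:det}, tolerance $\varepsilon^2(n|A|)^{-O(K)}$ gives accuracy $\varepsilon$. The next statement shows that this is the right order, and that cycles cannot be allowed. Its proof is the classical parity argument \cite{blum,kea}, adapted to a prescribed graph.

\begin{prop}\label{prop:lower}
Let $A=\{0,1\}$. Suppose that, for every $P\in\M(\{\epsilon\},G)$, a statistical query algorithm with tolerance $\xi$ returns a law at distance less than $1/4$ from $P$ with probability at least $1/2$. Then it makes at least $\xi^2(I/2-1)$ queries in the worst case, where
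\begin{itemize}
\item $I=\binom{n-1}{K-1}$ if $G$ contains the path $1\to2\to\dots\to K$;
\item $I=2^{\lfloor(n-1)/(\ell-1)\rfloor}$ if $G$ contains a directed cycle of length $\ell\ge 2$.
\end{itemize}
\end{prop}
{\bf Proof:} For $T\subset\{1,\dots,n-1\}$, let $P_T$ be the law under which $Z_{1:n-1}$ is uniform and $Z_n=\sum_{i\in T}Z_i$ modulo $2$. We first show that the model contains $I$ such laws.

On the path, take any $T$ of size $K-1$. Start in regime $1$, and advance whenever a letter $1$ is emitted at a position of $T$. The final regime determines $Z_n$.

On a cycle $v_1\to v_2\to\dots\to v_\ell\to v_1$, cut the positions into blocks of length $\ell-1$, and let $T$ be any set of first positions of complete blocks. Start in $v_1$. At a position of $T$, advance along the cycle if the letter is $1$. In the rest of that block, advance only from regimes other than $v_1,v_2$. Elsewhere, do not move. Each letter $1$ in $T$ exchanges $v_1$ and $v_2$, so the final regime again determines $Z_n$.

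The density of $P_T$ with respect to the uniform law is one plus a character, and these characters are orthonormal. Answer each query with its expectation under the uniform law. By Bessel's inequality, this answer is invalid for at most $\xi^{-2}$ sets $T$. The laws $P_T$ are at mutual distance $1/2$, so the output is correct for at most one of them. With $Q$ queries, the success probability averaged over $T$ is at most $(Q\xi^{-2}+1)/I$. \hfill$\square$

\medskip
Flipping the last letter with a fixed probability gives noisy parities. The obstruction is therefore expected to hold for all algorithms \cite{kea}.

\section{Classification}\label{sec:class}

\subsection{Separating the sources}

Let $P$ be a mixture, and let $H$ denote the source of the text. The law $P$ does not always determine the sources. For instance, let each source draw one of two letters uniformly and repeat it forever. The pairs $\{1,2\},\{3,4\}$ and the pairs $\{1,3\},\{2,4\}$ give the same equal-weight mixture, although a statistician who knew the sources would classify without error. Some condition is thus necessary. We ask that the beginning of a text carry information on its end mainly through $H$.

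Fix $1\le m\le m'<n$, and put $U=Z_{1:m}$ and $V=Z_{m'+1:n}$. Let $F_k$ be the law of $V$ under source $k$, and define
\[
e_0=\E\Big[1-\max_k\Pr(H=k\mid U)\Big],\qquad
e_1=\E\,d\big(\mathrm{Law}(V\mid U,H),F_H\big),
\]
and $d_0=\min_{k\ne l}d(F_k,F_l)$. Thus $e_0$ is the Bayes error for $U$ when the sources are known, and $e_1$ is the mean $\beta$-mixing coefficient between $U$ and $V$. Let $\hP$ now be the estimator computed from the words $U^jV^j$, and put
\[
\eta=2e_0+e_1+2(2nD^2)^{3K+4}N^{-1/4}.
\]

\begin{cor}\label{cor:class}
For a new text, $\E\,d\big(\hP(\cdot\mid U),F_H\big)\le\eta$. If $d_0>0$ is given, then for any $\gamma\in(0,1)$ one can decide whether two new texts have the same source, with error probability at most $10\eta/d_0+\gamma$. The time needed is polynomial in $N,n,K,|A|,1/d_0$ and $\log(1/\gamma)$.
\end{cor}
{\bf Proof:} Under each source, consider the law of a letter of $V$ given $U=x$ and the preceding part $y$ of $V$. It depends only on $s(y)$ if $y\notin\U$, and only on $(s(x),y)$ otherwise. Given the position, this information can be read on the longest suffix of $xy$ in $\U'=\{uv:u,v\in\U\}$. The set $\U'$ is closed under taking factors and has at most $D^2$ elements. So Theorem~\ref{th:main} applies to the law of $UV$, with $D^2$ in place of $D$.

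The mean distance between $\hP(\cdot\mid U)$ and $\mathrm{Law}(V\mid U)$ is at most twice the distance between the joint laws. The mean distance between $\mathrm{Law}(V\mid U)$ and $\mathrm{Law}(V\mid U,H)$ is at most $\E[1-\sum_k\Pr(H=k\mid U)^2]\le2e_0$. The triangle inequality gives the first claim.

Except with probability $10\eta/d_0$, both new texts satisfy $d(\hP(\cdot\mid U),F_H)\le d_0/5$. If they begin with $U$ and $U'$, the distance between $\hP(\cdot\mid U)$ and $\hP(\cdot\mid U')$ is then at most $2d_0/5$ for a common source, and at least $3d_0/5$ otherwise. This distance is the mean of $(1-\hP(v\mid U')/\hP(v\mid U))_+$ for $v$ drawn from $\hP(\cdot\mid U)$. By Hoeffding's inequality, $O(d_0^{-2}\log(2/\gamma))$ simulations estimate it with error less than $d_0/10$, except with probability $\gamma$. Compare the estimate with $d_0/2$. \hfill$\square$

\medskip
The texts only need to be long enough for $e_0$, $e_1$ and $1-d_0$ to be small. The number of contexts affects how many texts are required, and imposes no further condition on their length.

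Conditioning on the beginning of a text gives a simulator for its source, which brings us back, up to the error $\eta$, to the labelled setting of \cite{ggg}. If a context has probability at least $\mu$ at some position of $V$ under each source, its transition law is recovered with mean error at most $2\eta/\mu$. Comparing these laws distinguishes shared contexts from those whose laws differ by a sufficiently large multiple of $\eta/\mu$.

\subsection{Discussion}

The estimator is a predictor and a simulator. It does not return trees, which are not identifiable in the generality of Theorem~\ref{th:main}, and the error in Corollary~\ref{cor:class} does not vanish as $N\to\infty$ with $n$ fixed. When each text contains $2K-1$ independent and identically distributed pieces, the sources are identifiable and moment methods such as \cite{rss} become available.

Theorem~\ref{th:main} settles a question of complexity, and its constants are too large for practical use. We do not expect the rate $N^{-1/4}$ to be optimal. The exponent linear in $K$ is shown to be necessary only when switches are allowed. For pure mixtures, the statistical query lower bound of \cite{cm} is $n^{\Omega(\sqrt K)}$.

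\appendix
\noindent\textbf{\Large Appendix}

\section{Technical results}\label{app:tech}

\subsection*{Proof of Theorem~\ref{th:marg}}

We prove by induction on $K$ that, for all $m\ge0$,
\begin{equation}\label{eq:ind}
\|\nu\|_1\le\sum_{j=0}^{K-1}2^j\sum_{2\le u_1<\dots<u_j\le m}\big\|\nu_{\{u_1-1,u_1,\dots,u_j-1,u_j,m\}}\big\|_1 .
\end{equation}
This implies the theorem, since $\sum_{j<K}2^j\binom{m-1}{j}\le(2m-1)^{K-1}$. For $K=0$ the measure is zero. For $m=0$ and $K\ge1$ it is a number, and the term $j=0$ is read as its absolute value. Let therefore $K,m\ge1$.

Let $a_u(x_u)$ be the sum of the row vectors $\alpha B_1(x_0,x_1)\cdots B_u(x_{u-1},x_u)$ over $x_{1:u-1}$. The matrices being upper triangular, its first coordinate is $\alpha_1w_u(x_u)$, where $w_1(x)=B_1(x_0,x)_{11}$ and
\[
w_u(x)=\sum_{x'}w_{u-1}(x')\,B_u(x',x)_{11}\qquad(u\ge2).
\]
All terms of this sum are nonnegative. Hence there is a probability kernel $\pi_u$ with
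\begin{equation}\label{eq:back}
w_{u-1}(x')\,B_u(x',x)_{11}=\pi_u(x'\mid x)\,w_u(x)\qquad\text{for all }x,x'.
\end{equation}
Let $\nu^u$ be the marginal of $\nu$ on $\{u,\dots,m\}$. For $2\le u\le m$, set
\[
\mu^u(x_{u-1:m})=\nu^{u-1}(x_{u-1:m})-\pi_u(x_{u-1}\mid x_u)\,\nu^u(x_{u:m}).
\]
As $\pi_u$ is a probability kernel, $\|\nu^{u-1}\|_1\le\|\nu^u\|_1+\|\mu^u\|_1$. Therefore
\begin{equation}\label{eq:tel}
\|\nu\|_1\le\|\nu_{\{m\}}\|_1+\sum_{u=2}^m\|\mu^u\|_1 .
\end{equation}
For the same reason, for every $T\subset\{u+1,\dots,m\}$,
\begin{equation}\label{eq:two}
\big\|\mu^u_{\{u-1,u\}\cup T}\big\|_1\le2\,\big\|\nu_{\{u-1,u\}\cup T}\big\|_1 .
\end{equation}
Now fix $x_{u-1}$ and $x_u$. As a function of $x_{u+1:m}$, the measure $\mu^u$ has the form \eqref{eq:tri}, with starting point $x_u$ and initial vector
\[
a_{u-1}(x_{u-1})B_u(x_{u-1},x_u)-\pi_u(x_{u-1}\mid x_u)\,a_u(x_u).
\]
By \eqref{eq:back}, the first coordinate of this vector is zero. It stays zero after multiplication by upper triangular matrices. Deleting the first row and column shows that this measure is triangular of order $K-1$.

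Apply the induction hypothesis to it, sum over $(x_{u-1},x_u)$, and use \eqref{eq:two}. This bounds $\|\mu^u\|_1$ by the sum of the terms of \eqref{eq:ind} with $j\ge1$ and $u_1=u$. Inserting these bounds in \eqref{eq:tel} proves \eqref{eq:ind}. \hfill$\square$

\subsection*{From marginals to patterns}

Let $P$ be as in Theorem~\ref{th:main}. For $0\le i\le n$, consider the matrix $(P(xy))$ with $x\in A^i$ and $y\in A^{n-i}$. Let $V_i$ be the span of its columns, a space of signed measures on $A^i$. Let $W_i$ be the span of its rows, a space of signed measures on $A^{n-i}$. For a signed measure $\nu$ on words, write $\varphi(\nu)=\sum_y\nu(y)\varphi(y)$.

\begin{lem}\label{lem:pat}
The spaces $V_i$ and $W_i$ have dimension at most $KD$. Every $\nu$ in $V_i$ or in $W_i$ satisfies
\[
\|\nu\|_1\le L\,\|\varphi(\nu)\|_2,\qquad\text{where } L=(2n)^K(2D)^{2K+1}.
\]
\end{lem}
{\bf Proof:} The two parts of the text are independent given $(s(Z_{1:i}),H_i)$, which takes at most $KD$ values. This bounds the dimensions. The inequality is trivial for measures on words of length zero, so we exclude that case.

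Identify a word $y$ of length $m$ with its sequence of states $s(y_{1:1}),\dots,s(y_{1:m})$. This map is injective, because $s(y_{1:j})$ ends with $y_j$. We claim that $\nu$ becomes a triangular measure of order at most $K+1$ on $\U^m$, with starting point $\epsilon$. It suffices to write $\nu$ as in \eqref{eq:tri} with matrices depending on the current state and the next letter. Pairs of states that cannot follow each other receive the zero matrix.

For $v\in\U$, let $\Theta_j(v,a)$ be the matrix with entries $\theta_j(a,l\mid c(v),k)$ in row $k$ and column $l$. It is nonnegative and upper triangular. The row vector $\psi(z)=(\Pr(Z_{1:|z|}=z,H_{|z|}=k))_k$ satisfies
\[
\psi(za)=\psi(z)\,\Theta_{|z|+1}(s(z),a).
\]
An element of $V_i$ has the form $x\mapsto\psi(x)\beta(s(x))$, so it is triangular of order $K$.

Let now $\nu(y)=\sum_x\lambda(x)P(xy)$ belong to $W_i$. For words $y$ of length $j\le n-i$, put $\Psi(y)=\sum_x\lambda(x)\psi(xy)$. If $y\notin\U$, then $s(xy)=s(y)$ for all $x$, and $ya\notin\U$ for all $a$. In that case $\Psi(ya)=\Psi(y)\Theta_{i+j+1}(s(y),a)$. We add one coordinate to cover the initial period during which $y\in\U$. Let $\widetilde\Psi(y)=(1,0)$ if $y\in\U$, and $\widetilde\Psi(y)=(0,\Psi(y))$ otherwise. Then in all cases, with $v=s(y)$,
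\[
\widetilde\Psi(ya)=\widetilde\Psi(y)
\begin{pmatrix}
\1_{|v|=j,\ va\in\U}&\ \1_{|v|=j,\ va\notin\U}\,\Psi(va)\\[2pt]
0&\ \Theta_{i+j+1}(v,a)
\end{pmatrix}.
\]
These matrices are upper triangular with nonnegative diagonal. For $|y|=n-i$ we have $\nu(y)=\widetilde\Psi(y)\beta(s(y))$, where the last $K$ entries of $\beta(v)$ equal $1$ and the first is $\1_{|v|=n-i}\sum_k\Psi_k(v)$. The claim follows.

By Theorem~\ref{th:marg}, $\|\nu\|_1\le(2n)^K\|\nu_T\|_1$ for some set $T$ of at most $r=2K+1$ times. For $v\in\U$,
\[
\1\{s(y_{1:j})=v\}=\1\{y_{1:j}\text{ ends with }v\}-\sum_{a:\,av\in\U}\1\{y_{1:j}\text{ ends with }av\}.
\]
As $v$ ranges over $\U$, these identities contain at most $2D$ terms in all. A product of such terms over $j\in T$ is zero or is the indicator of a pattern. Hence $\|\nu_T\|_1\le(2D)^r\|\varphi(\nu)\|_2$. \hfill$\square$

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

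Put $R=KD$. Let $\Delta$ be the largest of the operator norms of $\hG_u-\Gamma_u$ and $\hG_{u,a}-\Gamma_{u,a}$, and let $\kappa=1+\Delta/\delta$. The proof has five parts. The sample is held fixed in the first four.

\begin{enumerate}
\item \emph{Every prefix has an exact stand-in.}
Auerbach's lemma states that a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Apply it to $V_u$ and $W_u$ with the norm $\|\cdot\|_1$, and add up the absolute values of the basis vectors. This gives nonnegative functions $g_u$ on $A^u$ and $h_u$ on $A^{n-u}$, each of total mass at most $R$, such that
\begin{equation}\label{eq:env}
|v(x)|\le g_u(x)\|v\|_1\quad(v\in V_u),\qquad |w(y)|\le h_u(y)\|w\|_1\quad(w\in W_u).
\end{equation}
Note that $g_0(\epsilon)=1$. For a word $y$ shorter than $n-u$, let $h_u(y)$ be the sum of $h_u$ over its extensions.

For a vector $b$ indexed by the patterns for length $u$, define $\nu_{u,b}\in W_u$ by
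\[
\nu_{u,b}(y)=\sum_{x'\in A^u}\langle b,\varphi(x')\rangle P(x'y).
\]
Then
\begin{equation}\label{eq:Gb}
\Gamma_ub=\varphi(\nu_{u,b}),\qquad\Gamma_{u+1,a}b=\varphi\big(\nu_{u,b}(a\,\cdot)\big),
\end{equation}
and $\nu_{u,b}(a\,\cdot)$ belongs to $W_{u+1}$.

Fix $x\in A^u$. By Lemma~\ref{lem:pat} and \eqref{eq:env}, the map $\varphi(v)\mapsto v(x)$ is a well-defined linear functional on $\varphi(V_u)$, of Euclidean norm at most $Lg_u(x)$. Let $b^*(x)$ be the vector of $\varphi(V_u)$ that represents it. Taking $v=P(\cdot\,y)$ gives
\begin{equation}\label{eq:star}
\nu_{u,b^*(x)}=P(x\,\cdot),\qquad\|b^*(x)\|_2\le Lg_u(x).
\end{equation}
In particular $b^*(\epsilon)=1=b_0$.

\item \emph{The minimizer has small norms and small residuals.}
Fix $x=x_{1:i}$ with $i<n$ and $P(x)>0$, and write $p_u=P(x_{1:u})$. Call $x$ \emph{regular} if $p_u/2\le\hP(x_{1:u})\le2p_u$ for all $u\le i$. Assume that this holds, so that $p_u/2\le\omega_u\le4p_u$. Put
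\[
g(x)=\sum_{u=0}^i\frac{g_u(x_{1:u})}{p_u},\qquad
h(x)=|A|+\sum_{u=1}^i\frac{p_{u-1}\,h_u(x_{u+1:i})}{p_i}.
\]
Both are at least one. The vectors $b_u^*=b^*(x_{1:u})$ satisfy $\|b^*_u\|_2\le Lg(x)p_u$. By \eqref{eq:Gb} and \eqref{eq:star}, they also satisfy $\Gamma_ub_u^*=\Gamma_{u,x_u}b_{u-1}^*$. Since $p_u\le p_{u-1}$,
\[
\|\hG_ub^*_u-\hG_{u,x_u}b^*_{u-1}\|_2\le2\Delta Lg(x)p_{u-1}.
\]
It follows that $J(b_1^*,\dots,b_i^*)\le\Lambda^2$, where $\Lambda=4\sqrt n\,\kappa Lg(x)$. The minimizer of \eqref{eq:J} does at least as well, so
\begin{equation}\label{eq:small}
\|b_u\|_2\le4\Lambda p_u,\qquad\|\hG_ub_u-\hG_{u,x_u}b_{u-1}\|_2\le4\delta\Lambda p_{u-1}.
\end{equation}
The first bound also holds for $u=0$. Returning to the true matrices, we get
\begin{equation}\label{eq:res}
\|\Gamma_ub_u-\Gamma_{u,x_u}b_{u-1}\|_2\le(4\delta+8\Delta)\Lambda p_{u-1}\le8\kappa\delta\Lambda p_{u-1}.
\end{equation}

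\item \emph{The residuals add up.}
Write $\nu_u=\nu_{u,b_u}$, so that $\nu_0=P$, and let $\rho_u=\nu_u-\nu_{u-1}(x_u\,\cdot)\in W_u$. Lemma~\ref{lem:pat}, \eqref{eq:Gb} and \eqref{eq:res} give $\|\rho_u\|_1\le8L\kappa\delta\Lambda p_{u-1}$. For $y\in A^{n-i}$, we have the telescoping identity
\[
\nu_i(y)-P(xy)=\sum_{u=1}^i\rho_u(x_{u+1:i}\,y).
\]
The measure $\rho_u$ depends on all of $x$, including the letters at which it is evaluated. This causes no difficulty, because \eqref{eq:env} is uniform over $W_u$. Thus
\[
\|\nu_i-P(x\,\cdot)\|_1\le8L\kappa\delta\Lambda\sum_{u=1}^ip_{u-1}\,h_u(x_{u+1:i}).
\]
By \eqref{eq:Gb} and \eqref{eq:small}, $q(a)$ differs from $\sum_{y'}\nu_i(ay')$ by at most $4\Delta\Lambda p_i$. Hence
\[
\sum_{a}|q(a)-P(xa)|\le8L\kappa\delta\Lambda\,h(x)\,p_i .
\]
Let $e(x)=\|\hP(\cdot\mid x)-P(\cdot\mid x)\|_1$. Taking positive parts does not increase the last error. Normalizing at most doubles the relative error, and the uniform term in \eqref{eq:next} adds at most $2\delta$. Therefore
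\[
e(x)\le16L\kappa\delta\Lambda h(x)+2\delta\le66\sqrt n\,\kappa^2L^2\delta\,g(x)h(x).
\]
Since also $e(x)\le2$, every regular $x$ satisfies
\begin{equation}\label{eq:e}
e(x)\le12\,n^{1/4}\kappa L\sqrt{\delta\,g(x)h(x)} .
\end{equation}

\item \emph{From one letter to the whole text.}
Let $Z$ be a new text with law $P$. In this part, expectations are over $Z$. The bounds on the masses of $g_u$ and $h_u$ give
\[
\E\,g(Z_{1:i})\le nR,\qquad\E\,h(Z_{1:i})\le n|A|R,
\]
where the factor $|A|$ comes from summing over the letter $x_u$. Put
\[
\lambda_u=\frac{\hP(Z_u\mid Z_{1:u-1})}{P(Z_u\mid Z_{1:u-1})},\qquad
\Omega_i=\Big\{\sum_{u\le i}|\lambda_u-1|\le\tfrac12\Big\}.
\]
The event $\Omega_i$ depends only on $Z_{1:i}$. On it, all products $\lambda_1\cdots\lambda_u$ with $u\le i$ lie in $[1/2,2]$, so $Z_{1:i}$ is regular.

Let $Y=\sum_{i=0}^{n-1}\1_{\Omega_i}|\lambda_{i+1}-1|$. On $\Omega_n$ we have $1-\lambda_1\cdots\lambda_n\le Y$, and outside $\Omega_n$ we have $Y>1/2$. Moreover $\E[\,|\lambda_{i+1}-1|\mid Z_{1:i}]\le e(Z_{1:i})$. Consequently
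\[
d(\hP,P)=\E(1-\lambda_1\cdots\lambda_n)_+\le2\,\E Y\le2\sum_{i=0}^{n-1}\E\big[\1_{\Omega_i}\,e(Z_{1:i})\big].
\]
By \eqref{eq:e} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:det}
d(\hP,P)\le24\,n^{9/4}\,\kappa\,LR\sqrt{|A|\delta}.
\end{equation}
This bound holds for any $\delta\in(0,1]$ and any approximations $\hG_u,\hG_{u,a}$ of the moment matrices.

\item \emph{The sampling error.}
If $N<2nM^2$, the bound in the theorem exceeds one and there is nothing to prove. Otherwise $M\sqrt{2n/N}\le\delta\le2M\sqrt{2n/N}$.

Each text contributes to $\hG_u$ a matrix of Frobenius norm at most $M$. For a given $u$, it contributes such a matrix to only one of the $\hG_{u,a}$. Bounding operator norms by Frobenius norms and adding variances, we obtain $\E\Delta^2\le2nM^2/N\le\delta^2$. Thus $\E\kappa\le2$. Substituting the values of $L$, $R$ and $M$ in \eqref{eq:det}, and using $|A|\le D$ and $D\ge3$, we conclude that
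\[
\E\,d(\hP,P)\le81K\,2^{3K+1}\,n^{3K+7/2}\,D^{2K+5/2}\,N^{-1/4}\le(2nD)^{3K+4}N^{-1/4}.
\]
This completes the proof. \hfill$\square$
\end{enumerate}

\end{document}
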